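\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Decoupling into cubes]{$\ell^2$ decoupling into cubes: saddle surfaces without lines, and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a negatively curved surface in $\R^3$ whose order of contact with every line is at most $m$. We prove that its $\delta$-neighborhood satisfies $(\ell^2,L^p)$ decoupling into squares of side $\delta^{1/m}$ for $2\le p\le4$, as conjectured by Guth, Maldague and Oh. We then determine, in every dimension, the real analytic hypersurfaces that decouple into cubes at the Bourgain--Demeter exponent. The main tool is a decoupling inequality for ruled surfaces that is $\ell^2$ across the rulings and $\ell^p$ along them.
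\end{abstract}

\section{Introduction}

Let $\cM_\phi\subset\R^{d+1}$ be the graph of a real function $\phi$ of $d$ variables. For $S\subset\R^d$ put
\[
N_\delta(\phi,S):=\{(\xi,t):\xi\in S,\ |t-\phi(\xi)|\le\delta\},
\]
and let $f_S$ be the Fourier restriction of $f:\R^{d+1}\to\mathbb C$ to $S\times\R$. Let $\mathcal Q_\rho$ be the grid of cubes of side $\rho\le1$ in $\R^d$. We study the inequality
\begin{equation}\label{dec}
\|f\|_p\le C_\epsilon\rho^{-\epsilon}\Big(\sum_{Q\in\mathcal Q_\rho}\|f_Q\|_p^2\Big)^{1/2}
\end{equation}
for $f$ with Fourier support near $\cM_\phi$. When $D^2\phi$ is positive definite, Bourgain and Demeter \cite{BD15} proved it for the $\rho^2$-neighborhood and $2\le p\le 2(d+2)/d$. When $\cM_\phi$ contains a line segment, it fails for every $p>2$, however thin the neighborhood. Guth, Maldague and Oh \cite[Conjecture 1.6]{GMO} conjectured that lines are the only obstruction for negatively curved polynomial surfaces in $\R^3$. Our main theorem confirms this.

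\begin{definition}
A smooth function $\phi$ has line type at most $m$ on $S$ if $\sum_{k=2}^m|\partial_v^k\phi(\xi)|>0$ for all $\xi\in S$ and all unit vectors $v$.
\end{definition}

\begin{theorem}\label{main}
Let $\phi:\R^2\to\R$ be smooth. Suppose that on $[0,1]^2$ it has line type at most $m$ and $\det D^2\phi<0$. Then \eqref{dec} holds for $2\le p\le4$, all $\epsilon>0$, and all $f$ with Fourier support in $N_{\rho^m}(\phi,[0,1]^2)$.
\end{theorem}

A polynomial of degree $m$ has line type at most $m$ on $[0,1]^2$ exactly when it is not affine on any line meeting $[0,1]^2$. This is the sense in which the absence of lines is used in \cite[Section 4]{GMO}. Their conjecture is thus the polynomial case of Theorem \ref{main}, with $\delta=\rho^m$. Constant factors in the thickness do not matter, since $\phi$ can be replaced by $\phi/C$.

The size of the squares is sharp. If the line type is not at most $m-1$, then the $\delta$-neighborhood contains a segment of length $\sim\delta^{1/m}$.

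It is natural to ask whether the curvature hypothesis can be dropped, and whether the theorem extends to higher dimensions. Both answers are negative. In fact, saddle surfaces in $\R^3$ are the only analytic examples that are not locally convex or concave.

\begin{definition}
Let $\phi$ be defined on an open set $\Omega\subset\R^d$. We say that $\cM_\phi$ decouples into cubes if for every compact $S\subset\Omega$ there is an $m$ such that \eqref{dec} holds at $p=2(d+2)/d$, for all $\epsilon>0$, all $\rho$, and all $f$ with Fourier support in $N_{\rho^m}(\phi,S)$.
\end{definition}

\begin{theorem}\label{class}
Let $d\ge2$, and let $\phi$ be real analytic on a connected open set $\Omega\subset\R^d$. Then $\cM_\phi$ decouples into cubes if and only if the following three conditions hold.
\begin{enumerate}
\item $\cM_\phi$ contains no line segment.
\item The principal curvatures are comparable in absolute value: on each compact subset of $\Omega$ we have $\|D^2\phi\|^d\lesssim|\det D^2\phi|$.
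\item If $d\ge3$, then $D^2\phi$ is semidefinite at every point.
\end{enumerate}
\end{theorem}

For example, every minimal graph in $\R^3$ without line segments decouples into cubes, and so does the graph of $|\xi|^4$. The strictly convex graph of $\xi_1^2+\xi_2^4$ does not.

\subsection{Comparison with earlier decoupling inequalities}
For analytic plane curves, decoupling into intervals of equal length was proved in \cite{BGLSX}. For surfaces, the theory has developed around flat pieces. Bourgain and Demeter \cite{BD17} proved $\ell^p$ decoupling whenever the Gaussian curvature is nonzero. Li and Yang \cite{LY} extended it to all smooth surfaces in $\R^3$, answering a question from \cite{BDK}. Guth, Maldague and Oh \cite{GMO} obtained $\ell^2$ decoupling for these surfaces by letting the flat pieces overlap, and deduced discrete restriction estimates for surfaces without lines. Bilinear decoupling inequalities in negative curvature appear in \cite{DW} and \cite{GLX}.

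The squares in Theorem \ref{main} are not flat at the scale $\delta=\rho^m$. Each is a union of many flat pieces $S$. To deduce \eqref{dec} from \cite{GMO} one would need $\sum_{S\subset Q}\|f_S\|_p^2\lesssim\|f_Q\|_p^2$, and this is false for $p>2$: pieces can be reassembled only in $\ell^p$. The obstacle is real, since $\xi_1^2+\xi_2^4$ satisfies the theorem of \cite{GMO} and contains no line.

We do not obtain an analogue of the flat decoupling of \cite{GMO}, or of their discrete restriction estimate, for indefinite hypersurfaces in higher dimensions. Theorem \ref{class} shows only that decoupling into cubes cannot provide one.

\subsection{Example: ruled surfaces}
Our method also gives new inequalities for surfaces that do contain lines. For dyadic $a,b\le1$ define
\[
\cL_{a,b}(f):=\sum_{|\sigma|=a}\Big(\sum_{|I|=b}\|f_{\sigma\times I}\|_p^p\Big)^{2/p},
\]
where $\sigma$ and $I$ run over dyadic subintervals of $[0,1]$.

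\begin{theorem}\label{ruled}
Let $2\le p\le4$, let $\delta$ be dyadic, and let $f$ have Fourier support in $N_\delta(\phi,[0,1]^2)$.
\begin{enumerate}
\item If $\phi=\xi_1\xi_2$, then $\|f\|_p^2\lesssim_\epsilon\delta^{-\epsilon}\max_{ab=\delta}\cL_{a,b}(f)$.
\item If $\phi=\xi_1\xi_2+c(\xi_1)$, with $c$ a polynomial of degree $m\ge3$, then
\[
\|f\|_p^2\lesssim_\epsilon\delta^{-\epsilon}\sum_{|\sigma|=\delta^{1/m}}\|f_{\sigma\times[0,1]}\|_p^2,
\]
where the intervals $\sigma$ partition $\R$.
\end{enumerate}
\end{theorem}

Part (1) strengthens \cite[Theorem 1.8]{GMO}, which has $\ell^2$ sums in both variables. Part (2) decouples a skew ruled surface into neighborhoods of entire rulings. For the cone, inequalities of this form go back to Wolff \cite{W}. There the pieces are flat planks, whereas here the tangent plane turns along each ruling.

\subsection{Proof strategy and structure of the paper}
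After rescaling, every small convex piece of a saddle surface is close to a ruled graph $\lambda\xi_1\xi_2+c(\xi_1)$, with $\xi_1$ measured along the long side. In Section \ref{sec2} we decouple these graphs in $\ell^2$ with respect to $\xi_1$ and in $\ell^p$ with respect to $\xi_2$. The cuts in $\xi_2$ can be undone. We can therefore keep shortening a piece after it has become thinner than $\rho$.

We use the broad-narrow method \cite{BG}, Guth's broad norms \cite{G18}, and ball inflation \cite{BD15,BDG}. The new ingredient is the iteration. The usual one passes from radius $r$ to radius $r^2$ and produces $\ell^2$ sums in both variables. We inflate only to a radius $r/b$, where $b$ is chosen by a stopping time so that, at each point, one rectangle of height $b$ dominates in each column. This may give very little growth. To compensate, we arrange that the remaining factor is again broad, now at radius $rb$, and we iterate on both factors. The mean of $\log r$ is then conserved, so every generation gains the same power of $r$.

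In Section \ref{sec3} we pass to general saddle surfaces by an approximation argument in the spirit of \cite{PS}. Section \ref{sec4} completes the positive results, and the Appendix contains the counterexamples.

\subsection{Notations and standard tools}
All functions that we decouple are in $L^2$ and have bounded Fourier support. We write $e(t)=e^{2\pi it}$, and $x_B$ for the center of a ball $B$. The deviation of $\phi$ from flatness on $S$ is
\[
w_\phi(S):=\inf_{\ell\text{ affine}}\sup_S|\phi-\ell|.
\]
For $1<p<\infty$, the map $f\mapsto f_S$ is bounded on $L^p$, uniformly over parallelepipeds $S$. We also use the following three results.

\emph{Rubio de Francia's inequality} \cite{RdF}. For disjoint parallel strips $S$ and $2\le p<\infty$, it gives
\begin{equation}\label{rdf}
\sum_S\|f_S\|_p^p\lesssim\|f\|_p^p.
\end{equation}

\emph{Planar decoupling} \cite{BD15}. Suppose that $|h''|\ge\varrho$ and $\|h\|_{C^3}\le\varrho^{-1}$ on an interval $J\subset[-1,2]$. Let $k\in\{2,3\}$, and let $u:\R^3\to\mathbb C$ have Fourier support in $\{\xi_1\in J,\ |\xi_k-h(\xi_1)|\le a^2/\varrho\}$. Then for $2\le p\le6$,
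\begin{equation}\label{planar}
\|u\|_p^2\lesssim_\epsilon\varrho^{-C}a^{-\epsilon}\sum_{|\sigma|=a}\|u_{\sigma\times\R}\|_p^2.
\end{equation}
To obtain this form, freeze the unused variable, cut $J$ into $\varrho^{-O(1)}$ intervals, and rescale.

\emph{Trilinear Kakeya} \cite{G10}. Let $\mathbb T_1,\mathbb T_2,\mathbb T_3$ be families of cylinders of radius $r$ in $\R^3$. Suppose that any three unit directions, one from each family, have determinant at least $\nu$ in absolute value. Then for $c_T\ge0$,
\begin{equation}\label{kak}
\int\prod_{k=1}^3\Big(\sum_{T\in\mathbb T_k}c_T1_T\Big)^{1/2}\lesssim\nu^{-1/2}r^3\prod_{k=1}^3\Big(\sum_{T\in\mathbb T_k}c_T\Big)^{1/2}.
\end{equation}

\section{Ruled model surfaces}\label{sec2}

In this section $2\le p\le4$, $q:=p/2$ and $0<\gamma\le1$. We abbreviate $N_\delta(\psi,[0,1]^2)$ to $N_\delta(\psi)$.

\begin{definition}
A column partition $\cP$ of $[0,1]^2$ consists of the cells
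\[
\beta_{\sigma,I}=\{\xi\in[0,1]^2:\xi_1\in\sigma,\ \xi_2+\alpha\xi_1\in I\}.
\]
Here $\alpha\in\R$ is fixed, and each of $\sigma$ and $I$ runs over a partition of $\R$ into intervals of equal length. We put
\[
\cL_\cP(u):=\sum_\sigma\Big(\sum_I\|u_{\beta_{\sigma,I}}\|_p^p\Big)^{2/p}.
\]
\end{definition}

\begin{proposition}\label{step}
Let $\psi=\lambda\xi_1\xi_2+c(\xi_1)$ be a polynomial that is not affine, and let $0<\eta\le1$. There are a number $\Lambda$, a finite family $\mathfrak P$ of column partitions, and numbers $\Delta_\cP\in[\Lambda^{-1},\eta]$ with the following properties. Every cell $\beta$ of $\cP\in\mathfrak P$ has $w_\psi(\beta)\le\Delta_\cP$, and
\[
\|u\|_p^2\le\frac{\eta}{\#\mathfrak P}\sum_{\cP\in\mathfrak P}\Delta_\cP^{-\gamma}\cL_\cP(u)
\]
for all $u$ with Fourier support in $N_{1/\Lambda}(\psi)$. If $\psi=\xi_1\xi_2$, the partitions are grids of dyadic rectangles.
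\end{proposition}

\subsection{Broad energies}
Fix $C_0$. In this subsection and the next we consider the phases
\begin{equation}\label{phase}
\psi(\xi)=\xi_1\xi_2+c(\xi_1),\qquad c(0)=c'(0)=0,\qquad|c''|\le C_0\ \text{ on }[0,1].
\end{equation}
Thus $\nabla\psi=(\xi_2+c'(\xi_1),\xi_1)$. Let $K$ be a large power of $2$, which will be chosen last. \emph{Implicit constants may depend on all the other parameters, but not on $K$, $u$, or the phase \eqref{phase}. In a power $K^C$, the constant $C$ is absolute.} Intervals and squares are $K$-adic, and $\xi_\theta$ is the center of a square $\theta$.

Let $\cT$ be the partition of $[0,1]^2$ into squares $\tau=\sigma_\tau\times I_\tau$ of side $K^{-9}$. We say that $\tau$ is \emph{near} a line $L\subset\R^2$ if $\operatorname{dist}(\nabla\psi(\xi_\tau),L)\le K^{-4}$. Given finitely many lines, we call $\tau$ \emph{free} if it is near none of them. Following \cite{G18}, for nonnegative numbers $F=(F_\tau)_{\tau\in\cT}$ we set
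\[
\Br_AF:=\min_{L_1,\dots,L_A}\ \max_{\tau\text{ free}}F_\tau,
\]
where an empty maximum is zero. For functions $F_\tau$ the definition is applied pointwise. This quantity is increasing in $F$ and decreasing in $A$, and
\begin{equation}\label{subadd}
\Br_{A+A'}(F+F')\le\Br_AF+\Br_{A'}F'.
\end{equation}

A pair $(\tau_1,\tau_2)$ is \emph{separated} if $|\partial_1\psi(\xi^1)-\partial_1\psi(\xi^2)|\ge K^{-4}/2$ for all $\xi^k\in\tau_k$. A triple is \emph{transverse} if the vectors $(-\nabla\psi(\xi^k),1)$ have determinant at least $K^{-8}/2$ in absolute value for all $\xi^k\in\tau_k$.

\begin{lemma}\label{select}
Fix any $A$ lines. If $\Br_{A+1}F>0$, then the free squares with $F_\tau\ge\Br_{A+1}F$ include a separated pair and a transverse triple.
\end{lemma}

\begin{proof}
For any further line, one of these squares is not near it. Choose one of them, $\tau_1$. Choose $\tau_2$ not near the vertical line through $\nabla\psi(\xi_{\tau_1})$. Choose $\tau_3$ not near the line through $\nabla\psi(\xi_{\tau_1})$ and $\nabla\psi(\xi_{\tau_2})$. The conclusion follows because $\nabla\psi$ varies by $O(K^{-9})$ on each square.
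\end{proof}

Let $s\ge9$ be an integer, let $r=K^s$, and let $u$ have Fourier support in $N_{r^{-2}}(\psi)$. For a square $\theta$ of side $1/r$ and $n\ge4$, define
\begin{gather*}
|y|_\theta:=r^{-1}|(y_1,y_2)+y_3\nabla\psi(\xi_\theta)|+r^{-2}|y_3|,\qquad
\omega_\theta^n(y):=r^{-4}(1+|y|_\theta)^{-n},\\
E_\theta^n:=|u_\theta|^2*\omega_\theta^n,\qquad
\cE^{s,n}_\tau:=\sum_{\theta\subset\tau}E_\theta^n.
\end{gather*}
We have $|y|_\theta\lesssim|y|/r$. For every $g\ge0$,
\begin{equation}\label{slow}
g*\omega_\theta^n(x+y)\le(1+|y|_\theta)^n\,g*\omega_\theta^n(x).
\end{equation}
In particular, the values of $\Br_A\cE^{s,n}$ on a ball of radius $r$ are comparable.

The Fourier support of $u_\theta$ lies in a box dual to the tube $\{|y|_\theta\le1\}$. Hence $|u_\theta|^2\lesssim E_\theta^n$, and so
\begin{equation}\label{const}
|u_\theta(x+y)|^2\lesssim(1+|y|_\theta)^nE_\theta^n(x).
\end{equation}
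Fix a Schwartz function $\varphi$ on $\R^3$ with $|\varphi|\ge1$ on $B(0,3)$ and Fourier support in $B(0,1)$. If $S$ is a union of squares $\theta$, then Plancherel's theorem and \eqref{const} give
\begin{equation}\label{orth}
r^{-3}\int|u_S(x+y+z)|^2|\varphi(z/r)|^2\,dz\lesssim\sum_{\theta\subset S}(1+|y|_\theta)^nE_\theta^n(x).
\end{equation}

\subsection{The two-sided iteration}
Put
\[
M_N(u):=\sum_{i=1}^N\sum_{j=0}^NK^{\gamma i}\cL_{K^{-i},K^{-j}}(u).
\]
For $a'\le a$ and $b'\le b$, Minkowski's inequality gives
\begin{equation}\label{mink}
\sum_{|\sigma|=a}\Big(\sum_{|I|=b}\cL_{a',b'}(u_{\sigma\times I})^q\Big)^{1/q}\le\cL_{a',b'}(u).
\end{equation}

\begin{proposition}\label{iter}
There is an absolute constant $C_1$ with the following property. For all integers $J\ge0$ and $s\ge9$ there are $A$ and $N\ge s$, independent of $K$, such that
\[
\|\Br_A\cE^{s,4J+4}\|_q\lesssim K^{C_1J+(1-J\gamma/2)s}M_N(u)
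\]
for all large $K$, all phases \eqref{phase}, and all $u$ with Fourier support in $N_{K^{-2N}}(\psi)$.
\end{proposition}

\begin{proof}
The left side is always $\lesssim\sum_\theta\|u_\theta\|_p^2\le K^sM_s(u)$. This proves the case $J=0$. Taking $C_1\ge9$, it also proves the case $s<18$.

Assume the proposition for $J$, and fix $s\ge18$. Put
\[
r=K^s,\qquad n=4J+4,\qquad i_*=(J+1)s,\qquad\Theta(s')=K^{C_1J+(1-J\gamma/2)s'}.
\]
Choose $A$ and $N'\ge2s$ that work for $J$ and every $s'\in[9,2s]$. Let $N=N'+i_*$ and $M=M_N(u)$. We must estimate the broad part of $\cE^{s,n+4}$.

\medskip
\noindent\emph{Step 1. Two stopping times.}
For $z\in[0,\infty)^K$, let $z^\sharp$ be its $(2A+3)$-rd largest entry. Call $z$ \emph{spread} if $Kz^\sharp\ge\max z$. Then
\begin{equation}\label{rule}
\sum_kz_k\le
\begin{cases}
K^2z^\sharp&\text{if $z$ is spread},\\
(2A+3)\max z&\text{otherwise}.
\end{cases}
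\end{equation}

Fix a square $\theta=\sigma_0\times I$ of side $1/r$ and a point $x$. Starting from $\sigma=\sigma_0$, consider the vector $(|u_{\sigma'\times I}(x)|)_{\sigma'}$, indexed by the $K$ children of $\sigma$. Stop if it is spread or if $|\sigma|=K^{-i_*}$. Otherwise, replace $\sigma$ by the first child with the largest entry, and repeat.

Let $X_{\sigma,I}$ be the set of $x$ for which we stop at $\sigma$. The number of steps is bounded independently of $K$. So on $X_{\sigma,I}$, \eqref{rule} gives
\begin{align}
|u_\theta|&\lesssim|u_{\sigma\times I}|,\label{stop1}\\
|u_\theta|&\lesssim K^2|u_{\sigma'\times I}|\quad\text{for at least $2A+3$ children $\sigma'$, if }|\sigma|>K^{-i_*}.\label{stop2}
\end{align}
Define
\[
F_{\sigma,I}:=(|u_\theta|^21_{X_{\sigma,I}})*\omega_\theta^{n+4},
\]
and extend $F_{\sigma,I}$ additively to longer intervals $I$. For fixed $\theta$ the stopping sets partition $\R^3$. Therefore $\cE_\tau^{s,n+4}=\sum_{\sigma\subset\sigma_\tau}F_{\sigma,I_\tau}$, where $|\sigma|=K^{-i}$ and $s\le i\le i_*$.

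Now let $|I|=K^{-j}$ with $9\le j\le s-9$. If $j<s-9$, let $G_{\sigma,I}=z^\sharp$, where $z=(F_{\sigma,I'})_{I'}$ is indexed by the children of $I$. If $j=s-9$, let $G_{\sigma,I}=F_{\sigma,I}$. In both cases $G_{\sigma,I}\le F_{\sigma,I}$.

For fixed $\sigma$ and $x$, run the same stopping rule on these vectors $z$, starting from $I_\tau$ and ending at $j=s-9$ at the latest. It produces $I\subset I_\tau$ with $F_{\sigma,I_\tau}(x)\lesssim K^2G_{\sigma,I}(x)$. Hence
\[
\cE_\tau^{s,n+4}\lesssim K^2\sum_{i=s}^{i_*}\sum_{j=9}^{s-9}H_\tau^{i,j},\qquad
H_\tau^{i,j}:=\sum_{\substack{\sigma\subset\sigma_\tau\\|\sigma|=K^{-i}}}\ \max_{\substack{I\subset I_\tau\\|I|=K^{-j}}}G_{\sigma,I}.
\]
With $A^*=(A+1)si_*$, \eqref{subadd} gives
\begin{equation}\label{split}
\Br_{A^*}\cE^{s,n+4}\lesssim K^2\sum_{i,j}\Br_{A+1}H^{i,j}.
\end{equation}
From now on we fix $i$ and $j$, and write $H=H^{i,j}$, $|\sigma|=a=K^{-i}$ and $|I|=b=K^{-j}$.

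\medskip
\noindent\emph{Step 2. Inflation to radius $r/b$.}
We claim that
\begin{equation}\label{infl}
\|\Br_{A+1}H\|_q^2\lesssim K^C\|\Br_A\cE^{s+j,n}\|_q\,Y,\qquad
Y:=\sum_\sigma\Big(\sum_I\|G_{\sigma,I}\|_q^q\Big)^{1/q}.
\end{equation}
Let $B$ be a ball of radius $R=r/b\le r^2$, and put $q_0=2q/(q+1)$. For $\sigma\subset\sigma_\tau$ define
\[
\nu_{\sigma,\tau}:=\Big(\fint_{3B}\sum_{I\subset I_\tau}G_{\sigma,I}^{q_0}\Big)^{1/q_0},\qquad\nu_\tau:=\sum_{\sigma\subset\sigma_\tau}\nu_{\sigma,\tau}.
\]
Omit the terms with $\nu_{\sigma,\tau}=0$. H\"older's inequality gives
\begin{equation}\label{hold}
H_\tau^{q_0}\le\nu_\tau^{q_0-1}\sum_{\sigma\subset\sigma_\tau}\nu_{\sigma,\tau}^{1-q_0}\sum_{I\subset I_\tau}G_{\sigma,I}^{q_0},
\end{equation}
and the right side has average $\nu_\tau^{q_0}$ over $3B$.

Let $\xi^0$ be the lower left corner of $\sigma\times I$. Every square $\theta$ entering $G_{\sigma,I}$ has $|\nabla\psi(\xi_\theta)-\nabla\psi(\xi^0)|\lesssim b$. By \eqref{slow}, the values of $G_{\sigma,I}$ on $T\cap3B$ are therefore comparable, for any cylinder $T$ of radius $r$ and direction $(-\nabla\psi(\xi^0),1)$. So on $B$ we have $G_{\sigma,I}^{q_0}\le\sum c_T1_T$ with such cylinders, where
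\[
\sum c_T\lesssim(R/r)^2\fint_{3B}G_{\sigma,I}^{q_0}.
\]
For a transverse triple, \eqref{kak} and \eqref{hold} now give
\[
\fint_B\prod_{k=1}^3H_{\tau_k}^{q_0/2}\lesssim K^C\prod_{k=1}^3\nu_{\tau_k}^{q_0/2}.
\]
Since $q\le2$, we have $q\le3q_0/2$. Thus
\begin{equation}\label{tri}
\Big(\fint_B\prod_{k=1}^3H_{\tau_k}^{q/3}\Big)^{1/q}\lesssim K^C\prod_{k=1}^3\nu_{\tau_k}^{1/3}.
\end{equation}

Next, $1/q_0=1/2+1/(2q)$. By H\"older's inequality and then Cauchy--Schwarz in $\sigma$,
\[
\nu_\tau^2\le Y_B\fint_{3B}\cE_\tau^{s,n+4},\qquad Y_B:=\sum_\sigma\Big(\fint_{3B}\sum_IG_{\sigma,I}^q\Big)^{1/q}.
\]
If $\theta'\subset\theta$ has side $1/R$, then $|y|_{\theta'}\lesssim|y|_\theta$. Apply \eqref{orth} at scale $R$ with $S=\theta$, and integrate against $\omega_\theta^{n+4}(y)\,dy$. This gives
\[
\fint_{3B}\cE_\tau^{s,n+4}\lesssim\cE_\tau^{s+j,n}(x_B).
\]
Choose $A$ lines that attain $\Br_A\cE^{s+j,n}(x_B)$. Apply Lemma \ref{select} at each point of $B$, and sum \eqref{tri} over the free transverse triples. We obtain
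\[
\fint_B(\Br_{A+1}H)^q\lesssim K^C\big(Y_B\,\Br_A\cE^{s+j,n}(x_B)\big)^{q/2}.
\]
Now sum over a boundedly overlapping cover of $\R^3$ by balls $B$, and use Cauchy--Schwarz. Minkowski's inequality gives $\sum_B|B|Y_B^q\lesssim Y^q$, and \eqref{infl} follows.

\medskip
\noindent\emph{Step 3. The second factor is broad.}
Our remaining goal is
\begin{equation}\label{down}
Y\lesssim K^{C-\gamma s}\Theta(s-j)M.
\end{equation}
From $G\le F$ and \eqref{stop1} we always have
\[
Y\lesssim K^{s-j}\cL_{a,1/r}(u)\le K^{s-j-\gamma i}M.
\]
This implies \eqref{down} if $i=i_*$ or $j=s-9$. So assume that $i<i_*$ and $j<s-9$. Then $a/b\le K^{-10}$.

Fix $\sigma\times I$ and write $\xi=\xi^0+(a\tilde\xi_1,b\tilde\xi_2)$. Modulo affine functions, $\psi=ab\tilde\psi$, where $\tilde\psi$ has the form \eqref{phase} with $|\tilde c''|\le C_0K^{-10}$. Correspondingly $|u_{\sigma\times I}(x)|=|\tilde u(\tilde x)|$, where $\tilde u$ has Fourier support in $N_{K^{-2N'}}(\tilde\psi)$ and
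\[
\tilde x=\big(a(x_1+x_3\partial_1\psi(\xi^0)),\ b(x_2+x_3\partial_2\psi(\xi^0)),\ abx_3\big).
\]
Put $\tilde r=rb=K^{s-j}$. Each square $\theta$ entering $G_{\sigma,I}$ corresponds to a strip $[0,1]\times\tilde I$ with $|\tilde I|=1/\tilde r$.

Between $\xi_\theta$ and $\xi^0$, the derivative $\partial_1\psi$ changes by $O(b)$, while $\partial_2\psi=\xi_1$ changes by at most $1/r$. Since $a\le1/r$, it follows that $|\tilde y|\lesssim\tilde r|y|_\theta$. So the image $\mu_{\tilde I}$ of the measure $\omega_\theta^{n+4}(y)\,dy$ under $y\mapsto\tilde y$ satisfies
\begin{equation}\label{mom}
\int(1+|y|/\tilde r)^n\,d\mu_{\tilde I}(y)\lesssim1.
\end{equation}
For $\tau\in\cT$ define
\[
\Phi_\tau:=\sum_{\tilde I\subset I_\tau}|\tilde u_{\sigma_\tau\times\tilde I}|^2*\mu_{\tilde I}.
\]
With nearness now referring to $\tilde\psi$, we claim that
\begin{equation}\label{rebroad}
G_{\sigma,I}(x)\lesssim K^C\Br_{A+1}\Phi(\tilde x).
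\end{equation}

Take any $A+1$ lines. Since $\nabla\tilde\psi=(\tilde\xi_2,\tilde\xi_1)+O(K^{-10})$, the squares near each line lie in a straight strip of width $3K^{-4}$. Call this strip shallow if its slope is at most $1/(2K)$ in absolute value, and steep otherwise. The children of $I$ have become horizontal bands of height $1/K$. The children of $\sigma$ have become vertical bands of width $1/K$.

A shallow strip meets at most two horizontal bands. By the definition of $G$, there is therefore a child $I'$ of $I$ whose band meets no shallow strip and for which $G_{\sigma,I}(x)\le F_{\sigma,I'}(x)$.

Let $\theta$ enter $F_{\sigma,I'}$, and consider the row of $\cT$ that contains $[0,1]\times\tilde I$. A steep strip meets this row in a set of diameter $O(K^{-3})$, hence in at most two vertical bands. So all squares of the row outside $2A+2$ vertical bands are free. By \eqref{stop2}, at every point $z$ where the stopping rule for $\theta$ ends at $\sigma$, we have
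\[
|u_\theta(z)|^2\lesssim K^C\sum_{\tau\text{ free},\ I_\tau\supset\tilde I}|\tilde u_{\sigma_\tau\times\tilde I}(\tilde z)|^2.
\]
Convolving and summing over $\theta$ gives $F_{\sigma,I'}(x)\lesssim K^C\sum_{\tau\text{ free}}\Phi_\tau(\tilde x)$. This proves \eqref{rebroad}.

\medskip
\noindent\emph{Step 4. Return to squares at radius $rb$.}
Let $\tilde\cE=\tilde\cE^{s-j,n}$ be the energies of $\tilde u$, and let $B$ be a ball of radius $\tilde r$. We claim that for a separated pair,
\begin{equation}\label{bil}
\fint_B\Phi_{\tau_1}\Phi_{\tau_2}\lesssim K^4\,\tilde\cE_{\tau_1}(x_B)\,\tilde\cE_{\tau_2}(x_B).
\end{equation}
Fix $\tilde I_k\subset I_{\tau_k}$, $h_k\in\tilde I_k$ and $y_k\in\R^3$, for $k=1,2$. Set
\[
g_k(z)=\tilde u_{\sigma_{\tau_k}\times\tilde I_k}(x_B-y_k+z)\,\varphi(z/\tilde r).
\]
Its Fourier support lies in the $O(1/\tilde r)$-neighborhood $\Gamma_k$ of the curve $(t,h_k,\tilde\psi(t,h_k))$, $t\in\sigma_{\tau_k}$. The two curves lie in parallel planes, and their slopes differ by at least $K^{-4}/2$. Hence $|\Gamma_1\cap(\zeta-\Gamma_2)|\lesssim K^4\tilde r^{-3}$ for every $\zeta$. By Plancherel and Cauchy--Schwarz,
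\[
\tilde r^{-3}\|g_1g_2\|_2^2\lesssim K^4\prod_{k=1}^2\tilde r^{-3}\|g_k\|_2^2.
\]
Estimate the right side by \eqref{orth}, integrate in $y_k$ using \eqref{mom}, and sum over $\tilde I_k$. This proves \eqref{bil}.

Choose $A$ lines that attain $\Br_A\tilde\cE(x_B)$. Lemma \ref{select} and \eqref{bil} give
\[
\fint_B(\Br_{A+1}\Phi)^2\lesssim K^C(\Br_A\tilde\cE(x_B))^2.
\]
We use $q\le2$, sum over balls, and apply the induction hypothesis to get
\[
\|\Br_{A+1}\Phi\|_q\lesssim K^C\|\Br_A\tilde\cE\|_q\lesssim K^C\Theta(s-j)M_{N'}(\tilde u).
\]
Combine this with \eqref{rebroad} and return to the original variables. The Jacobians on the two sides agree, so
\[
\|G_{\sigma,I}\|_q\lesssim K^C\Theta(s-j)\sum_{i'=1}^{N'}\sum_{j'=0}^{N'}K^{\gamma i'}\cL_{aK^{-i'},bK^{-j'}}(u_{\sigma\times I}).
\]
Now \eqref{mink} gives $Y\lesssim K^{C-\gamma i}\Theta(s-j)M$. Since $i\ge s$, this proves \eqref{down}.

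\medskip
\noindent\emph{Step 5. Conclusion.}
The induction hypothesis also gives $\|\Br_A\cE^{s+j,n}\|_q\lesssim\Theta(s+j)M$. The key point is the identity
\[
\Theta(s+j)\Theta(s-j)=\Theta(s)^2.
\]
Together with \eqref{split}, \eqref{infl} and \eqref{down}, it yields
\[
\|\Br_{A^*}\cE^{s,n+4}\|_q\lesssim K^{C-\gamma s/2}\Theta(s)M.
\]
The absolute constant $C$ does not depend on $C_1$. Taking $C_1\ge C$ closes the induction.
\end{proof}

\subsection{The broad-narrow analysis}
\begin{proof}[Proof of Proposition \ref{step}]
Constants may now depend on $\psi$. Let $\varrho=K^{-\epsilon}$, where $\epsilon=1/k$ for an integer $k$ that is large in terms of $\gamma$ and $\deg c$. We take $K$ so that $\varrho$ is dyadic.

If $\lambda\ne0$, we may assume that $\psi$ has the form \eqref{phase}, with either $c=0$ or $\deg c\ge3$. Indeed, when $\deg c=2$ we can remove $c$ by replacing $\xi_2$ with an affine function of $\xi$. Grids in the new variables are column partitions in the old ones.

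We will show that for some $N$ independent of $K$, and all $u$ with Fourier support in $N_{K^{-2N}}(\psi)$,
\begin{equation}\label{goal}
\|u\|_p^2\lesssim M_N(u)+\cL_{\varrho,1}(u)+\cL_{1,\varrho}(u),
\end{equation}
where the last term occurs only when $\psi=\xi_1\xi_2$.

This suffices. Since $\psi$ is affine on vertical lines, a cell of width $a$ has $w_\psi\lesssim a$. When $\psi=\xi_1\xi_2$, the same holds for a cell of height $a$. So we may take $\Delta_\cP\sim K^{-i}$ for the terms of $M_N$, and $\Delta_\cP\sim\varrho$ for the other two. There are $O(1)$ terms in \eqref{goal}, and each has coefficient $\lesssim\varrho^\gamma\Delta_\cP^{-2\gamma}$. For large $K$ we obtain the proposition with $2\gamma$ in place of $\gamma$.

Suppose first that $\lambda=0$. The $O(1)$ columns of width $\varrho$ that lie within distance $\varrho$ of a zero of $c''$ contribute $O(\cL_{\varrho,1}(u))$. On the rest, \eqref{planar} gives the bound $K^\gamma\cL_{K^{-2},1}(u)$. This proves \eqref{goal}.

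Now let $\lambda=1$. Choose integers $J\ge8/\gamma$ and $s\ge36+C_1J$, and put $\cE=\cE^{s,4J+4}$. Proposition \ref{iter} gives $A$ and $N$ such that
\begin{equation}\label{broad}
K^{36+2s}\|\Br_A\cE\|_q\lesssim M_N(u).
\end{equation}
Let $B$ be a ball of radius $K^4$, and put $\omega_B(x)=(1+K^{-4}|x-x_B|)^{-100}$. Choose $A$ lines that attain $\Br_A\cE(x_B)$, and discard any that is near no square. The squares near each remaining line lie in a set $\{|\ell|\le2K^{-4}\}$, where
\[
\ell(\xi)=v_1(\xi_2+c'(\xi_1))+v_2\xi_1-t,\qquad|v|=1,\quad|t|\lesssim1.
\]

Fix $\chi\in C_c^\infty(-3,3)$ with $\chi=1$ on $[-2,2]$. To each line we attach a cutoff that equals $1$ on all squares near it.
\begin{itemize}
\item If $|v_1|\le\varrho$, these squares lie in a vertical strip of width $O(\varrho)$. We use a cutoff $\chi((\xi_1-t')/C\varrho)$.
\item If $c=0$ and $|v_2|\le\varrho$, we similarly use $\chi((\xi_2-t')/C\varrho)$.
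\item Otherwise we use $\chi(K^4\ell(\xi))$. We call such a cutoff thin, and all others wide.
\end{itemize}
If $c\ne0$, we add the wide cutoff $\chi((\xi_1-t')/\varrho)$ for each real zero $t'$ of $c'''$. List all these cutoffs as $\chi_1,\dots,\chi_l$, with the wide ones first. Here $l\lesssim1$. Then $1=\sum_{k=0}^lm_k$, where
\[
m_0=\prod_{k=1}^l(1-\chi_k),\qquad m_k=\chi_k\prod_{k'<k}(1-\chi_{k'})\quad(k\ge1).
\]

On a square $S$ of side $K^{-2}$, each $m_k$ agrees with the Fourier transform of a measure $\mu$ satisfying
\begin{equation}\label{kernel}
\int(1+K^{-4}|y|)^n\,d|\mu|(y)\lesssim_n1\qquad\text{for every }n.
\end{equation}
To see this, note that near $S$ the function $K^4\ell$ is the sum of an affine function with gradient $O(K^4)$ and a function with bounded derivatives at scale $K^{-2}$. Multiply by a bump adapted to $S$, and write $\chi(K^4\ell)=\int\hat\chi(z)e(zK^4\ell)\,dz$. Wide cutoffs satisfy \eqref{kernel} globally, and the property is preserved by products. Convolution with such a measure is bounded on $L^p(\omega_B)$.

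\emph{The broad term.} The multiplier $m_0$ vanishes on all squares that are not free. By \eqref{const},
\[
|u_\tau(x_B+y)|^2\lesssim K^{2s}(1+K^{-4}|y|)^{4J+4}\cE_\tau(x_B).
\]
Since $\#\cT=K^{18}$, \eqref{kernel} gives $|m_0(D)u|^2\lesssim K^{36+2s}\Br_A\cE$ on $B$.

\emph{Wide terms.} The support of $m_k$ meets $O(1)$ strips $S$ of the vertical or horizontal $\varrho$-grid. So, with the sum taken over that whole grid,
\[
\|m_k(D)u\|_{L^p(B)}^p\lesssim\sum_S\|u_S\|_{L^p(\omega_B)}^p.
\]

\emph{Thin terms.} The support of $m_k$ lies within vertical distance $3K^{-4}/\varrho$ of the graph
\[
\xi_2=g(\xi_1):=(t-v_2\xi_1)/v_1-c'(\xi_1).
\]
If $c\ne0$, this support stays at distance $\varrho$ from the zeros of $g''=-c'''$. Then \eqref{planar} applies in the variables $(\xi_1,\xi_2)$, with $h=g$. If $c=0$, it applies in the variables $(\xi_1,\xi_3)$, with $h=\xi_1g$, because $|h''|=2|v_2/v_1|\ge2\varrho$. In both cases the parameter in \eqref{planar} is a fixed power of $\varrho$.

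We apply \eqref{planar} after multiplying by $\varphi(K^{-4}(x-x_B))$. In each column of width $K^{-2}$, the support of $m_k$ meets $O(1/\varrho)$ squares of side $K^{-2}$. By the triangle inequality, \eqref{kernel}, and the choice of $\epsilon$,
\[
\|m_k(D)u\|_{L^p(B)}^2\lesssim K^\gamma\sum_{|\sigma|=K^{-2}}\Big(\sum_{|I|=K^{-2}}\|u_{\sigma\times I}\|_{L^p(\omega_B)}^p\Big)^{2/p}.
\]

None of these three bounds depends on the lines chosen for $B$. Summing over $B$, and using Minkowski's inequality and \eqref{broad}, we obtain \eqref{goal}.
\end{proof}

\section{General saddle surfaces}\label{sec3}

The next proposition allows the curvature to be small, as long as the two principal curvatures are comparable.

\begin{proposition}\label{local}
Given $m$, $C_0$, $\epsilon>0$ and $2\le p\le4$, there is $\kappa>0$ with the following property. Let $U$ be a square whose concentric dilate $U^*=\kappa^{-1}U$ has side at most $\kappa$. Suppose that on $U^*$ we have
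\[
\|\phi\|_{C^{m+1}}\le C_0,\qquad\min_{|v|=1}\sum_{k=2}^m|\partial_v^k\phi|\ge C_0^{-1},\qquad\|D^2\phi-\mu H\|\le\kappa\mu.
\]
Here $\mu>0$, and $H$ is a constant indefinite symmetric matrix with $\|H\|,\|H^{-1}\|\le C_0$. Then \eqref{dec} holds for all $f$ with Fourier support in $N_{\rho^m}(\phi,U)$. The constant depends only on $m,C_0,\epsilon,p$.
\end{proposition}

\begin{proof}
Put $\delta=\rho^m$. After a linear change of variables of bounded distortion, $H$ is the Hessian of $\xi_1\xi_2$. The squares $Q$ become parallelograms of diameter $O(\rho)$. For convex $W\subset U$, Taylor's theorem on a diameter of $W$ gives
\begin{equation}\label{type}
w_\phi(W)\gtrsim(\operatorname{diam}W)^m.
\end{equation}

Let $n(f)$ be the number of $Q$ with $f_Q\ne0$. Let $D(W)$ be the best constant in
\[
\|f\|_p^2\le D(W)\,n(f)^{1-2/p}\Big(\sum_Q\|f_Q\|_p^p\Big)^{2/p}
\]
for $f$ with Fourier support in $N_\delta(\phi,W)$. We will prove that for each $\gamma\in(0,1]$, if $\kappa$ is small enough,
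\begin{equation}\label{claim}
D(W)\le C_3\max(1,w_\phi(W)/\delta)^\gamma.
\end{equation}
The proposition follows by taking $W=U$ and sorting the $Q$ according to the dyadic size of $\|f_Q\|_p$.

\medskip
\noindent\emph{Step 1. Every convex piece is nearly ruled.}
We may assume that $W$ is closed and has nonempty interior. Interchanging the coordinates if necessary, we may assume that its horizontal extent $a$ is at least its vertical extent.

Join a leftmost point $z$ of $W$ to a rightmost point. This line has slope $\alpha$ with $|\alpha|\le1$. Let $b\le a$ be the largest vertical distance from a point of $W$ to it. Define
\[
T\xi=z+\big(a\xi_1,\ \alpha a\xi_1+b(2\xi_2-1)\big).
\]
Then $T^{-1}W$ lies in $[0,1]^2$ and contains a triangle of area $1/4$. Also $T[0,1]^2\subset U^*$. On $[0,1]^2$,
\[
\partial_2^2(\phi\circ T)=O(\kappa\mu ab),\qquad\partial_1\partial_2(\phi\circ T)=2\mu ab(1+O(\kappa)).
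\]
Expand $\phi\circ T(\xi_1,0)$ to order $m$. Modulo affine functions, we get
\[
\phi\circ T=t\psi+O(\kappa t+a^{m+1}),
\]
where $t\ge2\mu ab$ and $\psi$ belongs to the compact set
\[
\mathcal S=\Big\{\lambda\xi_1\xi_2+\sum_{k=2}^mc_k\xi_1^k:\ |\lambda|+\sum_k|c_k|=1\Big\}.
\]
By \eqref{type}, $a^m\lesssim t+a^{m+1}$. Since $a\lesssim\kappa$, it follows that $t\gtrsim a^m$ and that the error is $O(\kappa t)$.

On triangles of area $1/4$ in $[0,1]^2$, the quantity $w_\psi$ is bounded below uniformly for $\psi\in\mathcal S$. So for small $\kappa$, with $C_2$ depending only on $m$,
\begin{equation}\label{normal}
\phi\circ T=\text{affine}+t(\psi+O(\kappa)),\qquad a^m\lesssim t\le C_2w_\phi(W).
\end{equation}

\medskip
\noindent\emph{Step 2. Choice of constants.}
Let $\eta\le1/(4C_2)$ be a small constant, depending only on $m$ and $p$. Proposition \ref{step} assigns a number $\Lambda(\psi)$ and a family of partitions to each $\psi\in\mathcal S$.

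Cover $\mathcal S$ by finitely many sup-norm balls, with centers $\psi_k$ and radii $1/(3\Lambda(\psi_k))$. Choose $\Lambda$ larger than every $\Lambda(\psi_k)$, and so large that all the corresponding columns have width at least $1/\Lambda$. Finally, choose $\kappa$ so small that the error $O(\kappa)$ in \eqref{normal} is at most $1/(3\Lambda)$.

\medskip
\noindent\emph{Step 3. Iteration.}
If $a\le C\Lambda\rho$, then $W$ meets $O(1)$ of the sets $Q$, and \eqref{claim} holds for large $C_3$.

Suppose that $a>C\Lambda\rho$, with $C$ large. Then $t\ge3\Lambda\delta$ by \eqref{normal}. So after an affine change of variables, $N_\delta(\phi,W)$ is contained in $N_{1/\Lambda(\psi_k)}(\psi_k)$ for some $k$. Proposition \ref{step} gives a number $\Delta\in[1/\Lambda(\psi_k),\eta]$ and a partition of $W$ into convex sets $W_{\sigma,I}$ with
\[
\|f\|_p^2\le\eta\Delta^{-\gamma}\sum_\sigma\Big(\sum_I\|f_{W_{\sigma,I}}\|_p^p\Big)^{2/p},\qquad w_\phi(W_{\sigma,I})\le2\Delta t.
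\]
Since $\delta\le2\Delta t\le w_\phi(W)/2$, we may assume by induction that
\[
D(W_{\sigma,I})\le D':=C_3(2C_2\Delta w_\phi(W)/\delta)^\gamma.
\]

Let $\mathcal Q_\sigma$ be the set of $Q$ that meet the column $\sigma$ and have $f_Q\ne0$. By \eqref{rdf}, $\sum_I\|f_{Q\cap W_{\sigma,I}}\|_p^p\lesssim\|f_Q\|_p^p$. This is where the $\ell^p$ sum within a column is needed. We get
\[
\|f\|_p^2\le C_p\eta\Delta^{-\gamma}D'\sum_\sigma(\#\mathcal Q_\sigma)^{1-2/p}\Big(\sum_{Q\in\mathcal Q_\sigma}\|f_Q\|_p^p\Big)^{2/p}.
\]
The columns have width at least $a/\Lambda>C\rho$, so each $Q$ belongs to at most two of the sets $\mathcal Q_\sigma$. H\"older's inequality now gives
\[
D(W)\le4C_pC_2\eta\cdot C_3(w_\phi(W)/\delta)^\gamma.
\]
Taking $\eta\le1/(4C_pC_2)$ proves \eqref{claim}.
\end{proof}

\section{Proofs of the decoupling theorems}\label{sec4}

\subsection{Proof of Theorem \ref{main}}
Partition $[0,1]^2$ into $O(1)$ squares of side $\sim\kappa^3$. For small $\kappa$, Proposition \ref{local} applies to each square $U$, with $\mu=1$ and $H$ the Hessian at its center. Since $\|f_{U\cap Q}\|_p\lesssim\|f_Q\|_p$, the triangle inequality finishes the proof. \qed

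\subsection{Proof of Theorem \ref{ruled}}
For part (1), apply Proposition \ref{step} to $\psi=\xi_1\xi_2$ with $\eta=1/8$. An axis-parallel rectangle $\beta$ has $w_\psi(\beta)=|\beta|/4$. So the cells satisfy $|\beta|\le1/2$ and $\eta\Delta_\cP^{-\gamma}\le|\beta|^{-\gamma}$.

Suppose that $ab\ge\Lambda\delta$. Rescale each $a\times b$ rectangle to the unit square, apply the proposition, and use \eqref{mink}. We find a finer grid with $a'b'\le ab/2$ and $a'b'\gtrsim ab$ such that
\[
(ab)^{-\gamma}\cL_{a,b}(f)\le(a'b')^{-\gamma}\cL_{a',b'}(f).
\]
Start from $a=b=1$ and repeat until $ab\sim\delta$. Changing $a$ or $b$ by a bounded factor changes $\cL_{a,b}$ by a bounded factor, so we may arrange that $ab=\delta$.

For part (2), repeat the proof of Proposition \ref{local} with $U=[0,1]^2$, taking the sets $Q$ to be vertical strips of width $\rho=\delta^{1/m}$. The coordinates are never interchanged. For any values of $\alpha$ and $b$, \eqref{normal} holds with no error term, and $t\gtrsim a^m$ follows from the leading coefficient of $c$. Steps 2 and 3 are unchanged. \qed

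\subsection{Sufficiency in Theorem \ref{class}}
Assume conditions (1)--(3). We first show that near a zero $z$ of $D^2\phi$, for some $k\ge3$,
\begin{equation}\label{isol}
\|D^2\phi(\xi)\|\sim|\xi-z|^{k-2},\qquad\|D^3\phi(\xi)\|\lesssim|\xi-z|^{k-3}.
\end{equation}
Let $P$, of degree $k$, be the first nonzero homogeneous term of $\phi$ at $z$ beyond the affine part. It suffices to show that $D^2P(v)\ne0$ for $v\ne0$.

Suppose that $D^2P(v)=0$. Let $P'$ be the corresponding first term of $P$ at $v$, of degree $k'\ge3$. By rescaling, condition (2) passes from $\phi$ to $P$, and from $P$ to $P'$. In Euler's identity
\[
(v+h)\cdot\nabla D^2P(v+h)=(k-2)D^2P(v+h),
\]
the terms of degree $k'-3$ in $h$ give $\partial_vD^2P'=0$. Thus $\partial_vP'$ is affine and homogeneous of degree at least $2$, so it vanishes. Then $\det D^2P'\equiv0$, and condition (2) forces $D^2P'\equiv0$. This contradiction proves \eqref{isol}.

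Fix a compact set $S\subset\Omega$ and a compact neighborhood of it. In this neighborhood, $D^2\phi$ has a finite set $Z$ of zeros. By analyticity, condition (1) and compactness, $\phi$ has line type at most $m$ there, for some $m$. We take $m$ larger than all the exponents $k$ in \eqref{isol}.

Put $r(\xi)=\min(1,\operatorname{dist}(\xi,Z))$. Cover $S$ by $O_\kappa(\log(2/\rho))$ disjoint dyadic cubes $U$ of side $\sim\kappa^3\max(r,\rho)$. By the triangle inequality it suffices to treat each $U$ with a uniform constant.

If $r\lesssim\rho$ on $U$, then $U$ meets $O(1)$ cubes $Q$, and there is nothing to prove. Otherwise, \eqref{isol} and condition (2) give $\|D^2\phi-\mu H\|\le\kappa\mu$ on $\kappa^{-1}U$. Here $H$ and $H^{-1}$ are bounded, and $\mu\gtrsim\rho^{m-2}$.

If $H$ is indefinite, then $d=2$ by condition (3), and Proposition \ref{local} applies. If $H$ is definite, rescale $U$ to the unit cube. The graph becomes uniformly elliptic with bounded $C^3$ norm. Since $\rho^m\lesssim\mu\rho^2$, the theorem of \cite{BD15} applies. \qed

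\section{Appendix: Necessity in Theorem \ref{class}}

Assume that $\cM_\phi$ decouples into cubes, and let $p=2+4/d$.

Suppose that $\cM_\phi$ contains a segment. Choose $n\sim1/\rho$ equally spaced points $\zeta_j$ on it, and let $f(x)=\varphi(\varepsilon x)\sum_je(\zeta_j\cdot x)$. Here $\varphi$ is a Schwartz function with compact Fourier support, and $\varepsilon$ is as small as we like. The ratio of $\|f\|_p$ to $(\sum\|f_Q\|_p^2)^{1/2}$ is $\gtrsim n^{1/2-1/p}$. So condition (1) is necessary.

Where the Hessian has constant rank less than $d$, the graph is ruled by the fibers of its Gauss map. Hence condition (1) implies that $\det D^2\phi\not\equiv0$.

The other two conditions follow from one example. In it, the cubes cut a nondegenerate piece of the surface into slices that are still curved.

\begin{lemma}\label{knapp}
Let $v_1,\dots,v_d$ be a basis of bounded distortion, and let $T\xi=z+\sum_j\ell_j\xi_jv_j$ with $\ell_d=\rho$. Let $P$ be a nondegenerate quadratic form, from a fixed finite list, with $\partial_d^2P\ne0$. Suppose that for some $t>0$, the function $\psi=t^{-1}\phi\circ T$ is, modulo affine functions, sufficiently close to $P$ in $C^{10d}(B(0,2))$. Put
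\[
n_j=\max(1,\ell_j/\rho),\qquad n=\prod_jn_j.
\]
Then for every $\delta>0$ there is $f\ne0$, with Fourier support in $N_\delta(\phi,TB(0,1))$, such that
\[
\|f\|_p\gtrsim n^{c}\Big(\sum_Q\|f_Q\|_p^2\Big)^{1/2},\qquad c=c(d)>0.
\]
\end{lemma}

\begin{proof}
We work in the rescaled variables, with the affine part of $\psi$ removed. Let $h\ge0$ be a bump function on $B(0,1)$. Let $\varphi$ be a Schwartz function on $\R$ with compact Fourier support and $\varphi(0)=1$. For small $\varepsilon$, set
\[
f(x,y)=\varphi(\varepsilon y)\int h(\xi)e(x\cdot\xi+y\psi(\xi))\,d\xi,\qquad(x,y)\in\R^d\times\R.
\]
Then $\|f\|_p\gtrsim1$, and only $O(n)$ cubes $Q$ contribute.

For each such $Q$, choose a bump $\chi_Q(\xi_1,\dots,\xi_{d-1})$ that equals $1$ on $T^{-1}Q$ and is adapted to a box with sides $O(1/n_j)$. Let $g$ be defined like $f$, with $h\chi_Q$ in place of $h$. Then $\|f_Q\|_p\lesssim\|g\|_p$. Moreover,
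\[
\|g(\cdot,y)\|_2^2\lesssim n^{-1},\qquad\|g(\cdot,y)\|_\infty\lesssim\min\big(n^{-1}(1+|y|)^{-1/2},\,|y|^{-d/2}\big).
\]
The first bound is Plancherel's theorem. The second is van der Corput's lemma in $\xi_d$. The third follows from stationary phase for $f$, since $g$ is the convolution of $f$ in $x$ with a measure of bounded mass.

Splitting the $y$-integral at $|y|=n^{2/(d-1)}$, we get
\[
\|g\|_p^p\lesssim n^{-1}\int\|g(\cdot,y)\|_\infty^{4/d}\,dy\lesssim n^{-1-\frac2{d-1}}\log(2n).
\]
Therefore $(\sum_Q\|f_Q\|_p^2)^{p/2}\lesssim n^{\frac2d-\frac2{d-1}}\log(2n)$, which proves the lemma.
\end{proof}

Suppose that condition (2) fails. Since $\det D^2\phi\ne0$ on a dense set, the ratio $\|D^2\phi\|^d/|\det D^2\phi|$ is unbounded near some $z_0\in\Omega$. Apply the curve selection lemma at $(z_0,0)$ to the semianalytic set
\[
\{(z,y):0<(\det D^2\phi(z))^2<y^2\|D^2\phi(z)\|_{\mathrm{HS}}^{2d}\}.
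\]
It gives an analytic arc $z(s)$ and constants $c,C>0$ such that, for small $s>0$,
\[
s^C\le|\det D^2\phi(z(s))|\le s^c\|D^2\phi(z(s))\|^d.
\]
Let $v_j$ be orthonormal eigenvectors of $D^2\phi(z(s))$, with eigenvalues $|\kappa_1|\le\dots\le|\kappa_d|$. Take
\[
\rho=s^{C'},\qquad\ell_j=\rho|\kappa_d/\kappa_j|^{1/2},\qquad t=\rho^2|\kappa_d|.
\]
If $C'$ is large, then $\ell_1^3/t\to0$ as $s\to0$. So Lemma \ref{knapp} applies with $P=\frac12\sum\pm\xi_j^2$. Since $n\ge s^{-c/2}$ is at least a fixed power of $1/\rho$, inequality \eqref{dec} fails for every $m$.

Finally, suppose that $d\ge3$ and that condition (3) fails. Then $D^2\phi$ is indefinite on an open set, so it is indefinite and nondegenerate at some point $z$. In a suitable basis, the quadratic part of $\phi$ at $z$ is
\[
P=\xi_1\xi_2+\sum_{j\ge3}\pm\xi_j^2.
\]
Take $\ell_1=\rho^{3/4}$, $\ell_2=\rho^{5/4}$, $\ell_j=\rho$ for $j\ge3$, and $t=\rho^2$. Modulo affine functions, $\psi=P+O(\rho^{1/4})$, and $n=\rho^{-1/4}$. Lemma \ref{knapp} again contradicts \eqref{dec}. This completes the proof of Theorem \ref{class}. \qed

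\end{document}
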